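\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Self-similar space-filling packings of every loop size in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that sphere inversions produce, for every $\ell\ge3$, infinitely many
space-filling packings in three dimensions in which all spheres are connected and
the smallest loop of touching spheres has exactly $\ell$ members. They differ from
one another both in their contact networks and in their fractal dimensions. For
even $\ell$ they are bichromatic and can roll without slip between two parallel
planes that slide and twist against each other. This answers a question of
St\"ager and Herrmann.
\end{abstract}

\section{INTRODUCTION}

A dense packing of grains that roll on each other has been proposed as a model for
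the material between two tectonic plates. Whether such rolling is possible depends
on the {\em contact network}, the graph whose vertices are the grains and whose
edges join touching grains. A cycle of this graph is called a {\em loop}, and the
length of the shortest one is the {\em loop size}. If all loops are even, the
packing is {\em bichromatic} and its grains can rotate without
slip~\cite{HMB,BHR}. It is then also called a bearing.

In the plane, self-similar space-filling bearings of loop size four were found by
Herrmann, Mantica and Bessis~\cite{HMB}. Oron and Herrmann~\cite{OH} extended them
to every even loop size.

In three dimensions, Mahmoodi Baram and Herrmann~\cite{BH} obtained five packings
by inversions based on the Platonic solids. Four have loop size three, and the
fifth is bichromatic with loop size four. St\"ager and Herrmann~\cite{SH1} enlarged
the list to 34 topologies, including ten new bearings, and noted that their method
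gives only finitely many packings in this dimension. In Ref.~\cite{SH2} they left
open whether any such bearing can decouple the motion of two parallel planes.
Kontorovich and Nakamura~\cite{KN} and Kapovich and Kontorovich~\cite{KK} have
constructed infinite families of self-similar packings, the latter in all
dimensions, but without prescribing the loop size. To our knowledge, connected
self-similar packings of arbitrarily large loop size were not known in three
dimensions. Connectedness is the difficulty, since there are space-filling packings
with no contacts at all.

In this work we settle both problems. A packing is a family of closed balls with
disjoint interiors. It is {\em generated by inversions} if it is the orbit of
finitely many balls, the seeds, under a discrete group generated by finitely many
inversions. Its {\em residual set} is the complement of the open balls. The packing
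is {\em space-filling} if this set has zero volume, and its {\em fractal dimension}
is the Hausdorff dimension of this set.

\medskip
\noindent{\bf Theorem.} {\em For every integer $\ell\ge3$ there is an infinite
sequence of space-filling packings in three dimensions, generated by inversions,
with the following properties.
\begin{enumerate}
\item Each has a connected contact network of loop size exactly $\ell$.
\item No two have isomorphic contact networks or equal fractal dimensions.
\item If $\ell$ is even, each is bichromatic and, in a suitable conformal position,
has two parallel mirror planes such that the balls between them fill the slab, are
connected, and include balls touching both planes. These balls can roll without
slip on each other and on the planes for any relative sliding and twisting velocity
of the planes.
\end{enumerate}}

The construction nests copies of the octahedron-based packing of Ref.~\cite{BH}
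inside one another. It amounts to gluing hyperbolic polytopes along facets, which
is a known way of making new reflection groups and packings from old
ones~\cite{Allcock,KN,BL}. What is new is a gluing pattern that keeps the network
connected while excluding short loops.

In Sec.~\ref{nest} we describe the nesting and the contacts it creates. In
Sec.~\ref{loops} we choose the pattern and determine the loop size.
Sec.~\ref{planes} treats rolling between two planes, and Sec.~\ref{dims} shows that
the packings have different fractal dimensions and topologies.

\section{NESTING of OCTAHEDRON-BASED PACKINGS}\label{nest}

We work on the unit sphere $\mathbb{S}^3\subset\mathbb{R}^4$, regarded as the
boundary of hyperbolic space in the Klein model. Inversions are then the boundary
values of hyperbolic reflections. A conformal map that turns one ball into the
exterior of the unit sphere of $\mathbb{R}^3$ gives the usual picture of a packing
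inside an enveloping sphere.

Denote the vectors $\pm\sqrt2\,e_1,\dots,\pm\sqrt2\,e_4$ by
$a,\bar a,b,\bar b,c,\bar c,d,\bar d$, where a bar means a change of sign. We call
them {\em primary labels}, and call two of them {\em adjacent} if their letters
differ. A {\em secondary label} is a set $s$ of four primary labels, one of each
letter, identified with half their sum. The inequalities $\xi\cdot r\le1$ for these
$8+16$ vectors $r$ define the ideal right-angled 24-cell $T$ (see Ref.~\cite{KS}).
Two facets $r\ne r'$ are perpendicular if $r\cdot r'=1$, touch at infinity if
$r\cdot r'=0$, and are disjoint otherwise. It follows that:
\begin{itemize}
\item Primary facets never cross. They touch exactly when their labels are
adjacent, and these 24 points of contact are the ideal vertices of $T$.
\item A primary facet $x$ is perpendicular to a secondary facet $s$ exactly when
$x\in s$.
\item Two secondary facets are perpendicular exactly when their labels differ in
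one member.
\end{itemize}

We use the same symbol for a facet and for the reflection in it. These reflections
generate a discrete group $W$, and the images of $T$, called {\em tiles}, fill
hyperbolic space. We use the following standard facts~\cite{Davis,VS}. The defining
relations of $W$ say that the generators are involutions and that perpendicular
ones commute. Different generators are not conjugate, and the centralizer of a
generator is generated by the generators commuting with it. Subgroups generated by
subsets of the generators have the induced presentation, and they intersect as the
subsets do. Every parabolic fixed point is an ideal vertex of a tile, and its
stabilizer is generated by the reflections in the six facets of the tile through
it.

A hyperplane containing a facet of a tile is a {\em wall}. Each wall has a
well-defined label, and primary walls never cross. They therefore cut hyperbolic
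space into convex regions, which we call {\em rooms}, and the adjacency graph of
the rooms is a tree. The room containing $T$ is $W_0T$, where $W_0$ is generated by
the 16 secondary reflections.

Each wall bounding a room cuts off a ball of $\mathbb{S}^3$ on the side away from
the room. These {\em balls of the room} form a copy of the octahedron-based
packing, also called the orthoplicial packing~\cite{Nak,Ras}. The eight balls
belonging to one tile correspond to the envelope, the six balls on the vertices of
the octahedron and the central ball.

The primary reflections generate a free product $F$ of eight groups of order two.
Let $\cT$ be its Cayley tree, in which $v$ and $vx$ are joined by an edge labelled
$x$. Deleting the secondary generators defines a homomorphism $\rho:W\to F$. We
call $\rho(g)$ the {\em address} of the room containing $gT$. Crossing a wall with
label $x$ changes the address from $v$ to $vx$. Note that many rooms have the same
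address.

Suppose that the spheres bounding two primary walls touch at $p$. The product of
the two reflections is parabolic, so $p$ is an ideal vertex of a tile. When $p$ is
sent to infinity, the tiles at $p$ stand over the cubes of a cubic lattice. This
gives the following picture.

\medskip
\noindent{\bf (A)} {\em With $p$ at infinity, the primary spheres through $p$ are
the planes $z=j$, $j\in\mathbb{Z}$. Their labels alternate between two adjacent
labels, and consecutive planes bound a common room.}
\medskip

We call these two labels the {\em labels of $p$} and these rooms the {\em layers}
at $p$. The addresses of the layers form a path in $\cT$ with alternating labels.
In particular, two balls of the same room touch only if they belong to a common
tile.

The next property is the reason for starting from this particular packing.

\medskip
\noindent{\bf (B)} {\em Let $x,y$ be adjacent labels. In the packing of one room,
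the balls labelled $x$ or $y$ form a forest. No ball labelled $\bar x$ or $\bar y$
touches two balls of the same tree.}
\medskip

To prove it, take the room $W_0T$ and write $[x]$ for the ball cut off by the facet
$x$ of $T$. Its stabilizer in $W_0$ is the group $W_x$ generated by all $s\ni x$.
The contacts between $x$-balls and $y$-balls are the $W_0$-images of the contact of
$[x]$ with $[y]$. Hence the component containing this contact has vertex set
$G/W_x\sqcup G/W_y$ and edge set $G/(W_x\cap W_y)$, where
$G=\langle W_x,W_y\rangle$, and all other components are images of it. A secondary
label containing $x,\bar y$ and one containing $\bar x,y$ differ in at least two
members, so there is no relation between them. Thus $G$ is the free product of
$W_x$ and $W_y$ amalgamated over their intersection, and the component is its
Bass--Serre tree~\cite{Serre}.

An $\bar x$-ball touches no $x$-ball, and the $\bar x$-balls touching $g[y]$ are
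$gu[\bar x]$ with $u\in W_y$. If $gu[\bar x]=g'u'[\bar x]$ with $g,g'\in G$ and
$u,u'\in W_y$, then
\[
(gu)^{-1}g'u'\in G\cap W_{\bar x}=\langle s:\bar x,y\in s\rangle\subset W_y ,
\]
so $g[y]=g'[y]$. The case of $\bar y$ is symmetric, and (B) follows.

We now nest these packings. A {\em plan} is a subtree $S\subset\cT$ containing $1$.
The labels {\em missing} at a vertex $v\in S$ form the set
\[
M(v)=\{x: vx\notin S\}.
\]
Let $C$ be the union of the rooms that can be reached from $W_0T$ through rooms
with addresses in $S$. It is convex, and its boundary walls cut off a packing
$\cP$. In a room of $C$ with address $v$, the balls with labels in $M(v)$ belong to
$\cP$. We say that they have address $v$. The other balls of the room are {\em
containers}, whose interiors are filled from the neighbouring rooms. For any room
of $C$, each ball of $\cP$ lies in exactly one ball of that room.

By (A), two touching balls of $\cP$ can be mapped to the half-spaces $z\le0$ and
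$z\ge h$. We call $h$ the {\em depth} of the contact, and say that the contact {\em
passes through} the $h$ layers in between. These are rooms of $C$. Any other ball
of $\cP$ lies between two consecutive planes, because primary spheres do not cross.
A chain of such balls from $z=0$ to $z=h$ has at least $h$ members. Therefore:

\medskip
\noindent{\bf (C)} {\em A loop containing a contact of depth $h$ has at least $h+2$
balls.}
\medskip

The tiles $vT$ with $v\in S$ lie in $C$, and we call them {\em base tiles}. For
$x\in M(v)$, the facet $x$ of $vT$ cuts off a {\em base ball} $\beta(v,x)\in\cP$.
Along a path whose labels alternate between two adjacent labels, the base tiles
share an ideal vertex. Hence:

\medskip
\noindent{\bf (D)} {\em Suppose that such a path runs in $S$ from $v$ to $v'$, and
that the labels $x$ at $v$ and $x'$ at $v'$ which would continue the alternation
are missing. Then $\beta(v,x)$ touches $\beta(v',x')$, and the depth is the number
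of vertices of the path.}
\medskip

In particular, $\beta(v,x)$ touches $\beta(v,y)$ and $\beta(vy,x)$ whenever $x,y$
are adjacent and the balls in question exist.

Finally, suppose that only $a$, $\bar a$ and $b$ are ever missing. Give a ball with
address $v$, of word length $|v|$, the colour
\begin{equation}\label{colour}
\varepsilon=(-1)^{|v|}\ \text{ for labels } a,\bar a,\qquad
\varepsilon=-(-1)^{|v|}\ \text{ for label } b .
\end{equation}
At a contact of even depth the two balls have the same label and addresses of
opposite parity. At a contact of odd depth the addresses have the same parity, and
the labels are adjacent, so exactly one of them is $b$. In both cases the colours
differ, and $\cP$ is bichromatic.

\section{GENERALIZATION to ARBITRARY LOOP SIZE}\label{loops}

If $M(v)=\{a,\bar a\}$ everywhere, the packing has no loops, but the $a$-balls are
not connected to the $\bar a$-balls. We modify this plan at a few widely separated
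places. One modification connects the two families, and another creates a loop of
the desired length.

Put $k=\ell-2$ if $\ell\ge5$, and $k=4$ if $\ell=3$ or $4$. Choose an even number
$m\ge k$ and integers $0\le i\le J$. Let $q_j=(d\bar d)^{jk}$, and let $w_h$ be the
alternating word $bcbc\cdots$ with $h-2$ letters. The following words are called
{\em terminals}. Each terminal $t$ ends in $b$ or $c$. We denote this last label by
$y_t$ and the other of $b,c$ by $x_t$, and prescribe
\begin{equation}\label{table}
\begin{array}{ll}
\text{terminal } t & M(t)\\ \hline
c & \{a,b\}\\
w_k & \{a,x_t\}\\
q_1c & \{a,b\}\\
q_1w_m & \{\bar a,b\}\\
q_jc,\quad 2\le j\le i+1 & \{a\}\\
q_jc,\quad i+2\le j\le J+1\qquad & \{a,b\}
\end{array}
\end{equation}
The last two rows may be empty. They serve only to vary the fractal dimension in
Sec.~\ref{dims}.

Let $N$ be $k$ plus the greatest length of a terminal. Let $Z$ be the set of
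reduced words in $b,\bar b,c,\bar c,d,\bar d$ of length at most $N$ which neither
equal nor begin with a terminal. On $Z$ we prescribe $M(v)=\{a,\bar a\}$, with one
exception for $\ell\le4$. At the word $v_*=d\bar dd\cdots$ of length $N$ we take
$M(v_*)=\{a,\bar a,b\}$ if $\ell=4$, and $M(v_*)=\{a,\bar a,b,c\}$ if $\ell=3$.

The set $Z$ and the terminals span a finite subtree of $\cT$. An edge which leaves
this subtree, and whose label has not been declared missing, is a {\em mirror
edge} if it starts at a word of length $N$, or if it starts at a terminal $t$ and
has one of the labels $a,\bar a,x_t,\bar x_t$. Let $K$ be the finite subtree
together with the first half of each mirror edge.

The group $\Sigma$ of signed permutations of the coordinates preserves $T$ and
permutes the labels. So $F\rtimes\Sigma$ acts on hyperbolic space and, through the
tiles $vT$, on $\cT$. For a terminal $t$, let $\sigma_t,\sigma_t'\in\Sigma$ be the
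reflections exchanging $y_t$ with $d$ and with $\bar d$, respectively. They commute
and fix $a,\bar a,x_t,\bar x_t$. The group of order four which they generate
permutes $y_t,\bar y_t,d,\bar d$ simply transitively. Let $H$ be generated by the
reflections
\begin{equation}\label{gens}
vxv^{-1}\ \text{ for mirror edges }(v,vx),\qquad
t\sigma_tt^{-1},\ t\sigma_t't^{-1}\ \text{ for terminals }t .
\end{equation}
Our plan is $S=HK$.

We check that $S$ has the prescribed missing labels. Take a copy $\{g\}\times K$
for every $g\in H$, and identify $(g,p)$ with $(gr,p)$ whenever a generator $r$ in
(\ref{gens}) fixes $p$. This gives a connected graph, which $(g,p)\mapsto gp$ maps
onto $S$. A generator $vxv^{-1}$ fixes only the midpoint of its edge, where two
half-edges are joined. The other two generators at a terminal $t$ fix, within $K$,
only $t$ and its half-edges. So four copies of $K$ meet at $t$. They share these
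half-edges and contribute one edge each, with labels $y_t,\bar y_t,d,\bar d$. The
map is thus locally injective, and a locally injective map from a connected graph
to a tree is injective. Hence $S$ is exactly the glued graph.

We call the $H$-images of the words in $Z$ {\em ordinary} vertices and the images
of the terminals {\em terminal} vertices. The group $H$ fixes the labels $a$ and
$\bar a$, so both are missing at every ordinary vertex. If $\ell$ is even, then
$x_t=b$ for every terminal, $H$ also fixes the label $b$, and only $a,\bar a,b$ are
ever missing. By Eq.~(\ref{colour}), {\em the packing is bichromatic for even
$\ell$.}

\medskip
{\em The packing is generated by inversions and fills space.} Let $\Gamma$ be
generated by the reflections (\ref{gens}) and the reflections $vsv^{-1}$, where $v$
is a vertex of $K$ and $s$ is secondary. This is a finite set of inversions, and
$\Gamma$ is discrete because it lies in $W\rtimes\Sigma$. The homomorphism $\rho$
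extends to $W\rtimes\Sigma\to F\rtimes\Sigma$ and describes the action on
addresses. Each generator of $\Gamma$ is mapped into $H$ and takes some room of $C$
to a room of $C$. Hence $\Gamma$ preserves $C$ and $\cP$.

Let $\Gamma_0\subset\Gamma$ be generated by the reflections in the secondary facets
of all base tiles. Every tile of $C$ is a $\Gamma_0$-image of a base tile. Indeed,
for $\gamma\in\Gamma_0$ the neighbours of $\gamma vT$ in $C$ are the tiles
$\gamma(vsv^{-1})vT$ and the tiles $\gamma vxT$ with $vx\in S$, and we can proceed
by induction. Since $S=HK$, there are finitely many $\Gamma$-orbits of tiles in
$C$, and $\cP$ is the orbit of the finitely many seeds $\beta(v,x)$ with $v\in K$.

The residual set of $\cP$ is the boundary at infinity of $C$. Each of its points is
a limit of distinct tiles of $C$. This includes the ideal vertices, which belong to
infinitely many tiles of one room. Only finitely many tiles have Euclidean diameter
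above a given positive bound, because they are convex and form a locally finite
family. As their centres lie in finitely many orbits, the residual set is contained
in the limit set of $\Gamma$. The reverse inclusion holds because $C$ is invariant.
A discrete group generated by finitely many reflections is geometrically finite
(see Ref.~\cite{KK}), so $\cP$ is crystallographic in the sense of Ref.~\cite{KN}.
The limit set of a geometrically finite group, if it is not all of $\mathbb{S}^3$,
has Hausdorff dimension less than three~\cite{Tukia}. Thus $\cP$ is space-filling.

\medskip
{\em The contact network is connected.} By (D), the balls $\beta(v,a)$ with
$v\in Z$ are connected among themselves, and so are the balls $\beta(v,\bar a)$.
The two families are joined by the chain
\begin{equation}\label{chain}
\beta(q_1c,a),\quad \beta(q_1c,b),\quad \beta(q_1w_m,b),\quad
\beta(q_1w_m,\bar a).
\end{equation}
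Its middle contact comes from the alternating path from $q_1c$ to $q_1w_m$ and has
depth $m$. At any terminal, the ball labelled $a$ or $\bar a$ touches the ball with
the same label at the neighbouring word of $Z$. Every other base ball touches an
$a$-ball or $\bar a$-ball of its own tile. So the base balls of $K$ are connected,
and the same holds for each copy $gK$.

Two copies related by a generator (\ref{gens}) are connected to each other. This is
clear if they share a terminal. Across a mirror edge with a letter other than $a$,
a ball labelled $a$ or $\bar a$ touches its mirror image. Across a mirror edge with
label $x\in\{a,\bar a\}$ at a terminal $t$, we apply (D) to the path
$ty_t,\,t,\,tx,\,txy_t$. Its ends are ordinary, so $\beta(ty_t,x)$ touches
$\beta(txy_t,x)$. Hence all base balls lie in one component of the network.

Each generator $vsv^{-1}$ of $\Gamma_0$ fixes a base ball. If $v$ is ordinary, this
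is because $s$ contains $a$ or $\bar a$. If $v$ is terminal, $s$ contains a label
$y$ leading to an ordinary neighbour $vy$, and $vsv^{-1}=(vy)s(vy)^{-1}$. So
$\Gamma_0$ preserves the component of the base balls. Since every ball is a
$\Gamma_0$-image of a base ball, this component is the whole network.

\medskip
{\em The loop size is exactly $\ell$.} For $\ell=3$, the base balls at $v_*$
labelled $a,b,c$ form a loop. For $\ell=4$, the base balls labelled $a,b$ at $v_*$
and $v_*c$ form a loop, and there is no shorter one because the packing is
bichromatic.

Now let $\ell\ge5$, so that $\ell=k+2$. The alternating path from $c$ to $t=w_k$
has $k$ vertices. By (D), their $k$ base balls labelled $a$ form a chain from
$\beta(c,b)$ to $\beta(t,x_t)$, and these two balls touch each other. This is a
loop of length $\ell$.

To exclude shorter loops we use three properties of the plan.
\begin{itemize}
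\item[(S1)] At an ordinary vertex, $M=\{a,\bar a\}$.
\item[(S2)] At a terminal vertex, $M=\{\alpha\}$ or $M=\{\alpha,x\}$, where
$\alpha\in\{a,\bar a\}$ and $x$ has another letter. In the second case the vertex
lies on an infinite path with labels alternating between $\bar\alpha$ and $\bar x$,
along which $M$ is constant. We call this path a {\em line}. Every edge of $S$
leaving a line leads to an ordinary vertex.
\item[(S3)] A path which goes from a terminal vertex to an ordinary one visits at
least $k-2$ ordinary vertices before it meets a terminal vertex again.
\end{itemize}
The first two are read off from the gluing, since the reflections $vxv^{-1}$
preserve labels. For (S3), move the first edge of the path into $K$. If the path
leaves $K$ before meeting another terminal, it reaches a word of length $N$, which
takes more than $k$ steps. Otherwise it joins two terminals of (\ref{table}). It
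then has $k-2$ or $m-2$ interior vertices, or it contains two of the words
$q_0=1,q_1,\dots,q_{J+1}$, which are at least $2k$ steps apart.

Call a ball of $\cP$ an A-ball if its label is $a$ or $\bar a$, and a B-ball
otherwise. The address of a B-ball lies on a line. Consider first a contact neither
of whose two labels is $a$ or $\bar a$. It joins two B-balls, and the addresses of
its layers leave the line of the first ball at once. By (S2) and (S3) its depth is
at least $k$. By (C), a loop containing it has at least $\ell$ balls.

It remains to consider a loop in which every contact has $a$ or $\bar a$ among its
labels. Such contacts obey two rules, which follow from (A), (S1) and (S2).
\begin{itemize}
\item[(R1)] If the contact passes through a room with an ordinary address, one of
its balls is an A-ball of that room.
\item[(R2)] If one of its balls is a B-ball on a line $L$ with $M=\{\alpha,x\}$,
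the other is an $\alpha$-ball of the same room or another B-ball on $L$. These are
the cases of labels $\alpha,x$ and depth one, and of labels $\bar\alpha,x$ and
depth two.
\end{itemize}
Also, the rooms through which a sequence of consecutive contacts passes form a
connected part of the tree of rooms, because each contact passes through the rooms
of its two balls.

Suppose that the loop contains B-balls on two different lines $L$ and $L'$. Two
such balls divide it into two arcs. The path in $S$ from $L$ to $L'$ contains at
least $k-2$ ordinary vertices, and by (R1) each arc has an A-ball with each of
these addresses. By (R2) each arc also has an A-ball with address on $L$. The loop
therefore has at least $2+2(k-1)=2k\ge\ell$ balls.

Suppose finally that all B-balls of the loop lie on one line $L$, with
$M=\{\alpha,x\}$. We show that this is impossible. Touching A-balls have equal
labels, since $a$ and $\bar a$ are not adjacent. Together with (R2), this shows
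that all A-balls of the loop have label $\alpha$. If the loop has no B-balls, let
$\alpha$ be the common label of its balls and let $L$ be any line on which $\alpha$
is missing.

Let $\cR$ be the finite tree of rooms through which the contacts of the loop pass.
For $R\in\cR$, replace each ball of the loop by the ball of $R$ that contains it.
We obtain a closed walk in the contact network of the packing of $R$. Its steps are
the contacts of the loop that pass through $R$. They occur at different points, so
the walk repeats no edge and contains a cycle $Q_R$. Each ball of $Q_R$ is either a
ball of the loop belonging to $R$, or a container whose wall separates $R$ from
another room of $\cR$.

Choose $R\in\cR$ with address $v$ as far from $L$ as possible. If $v\notin L$, all
containers in $Q_R$ carry the label $y$ of the edge from $v$ towards $L$, and all
other balls of $Q_R$ have label $\alpha$. A cycle on these two labels is excluded
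by (B) if they are adjacent, and by the absence of contacts if they are not. So all
rooms of $\cR$ have addresses on $L$. Now let $R$ be a leaf of $\cR$, or its only
room. Then $Q_R$ has at most one container, whose label is $\bar\alpha$ or
$\bar x$, and its other balls have labels $\alpha$ or $x$. This again contradicts
(B). Part 1 of the theorem is proved.

\section{BEARINGS between TWO PLANES}\label{planes}

The usual way to place a packing between two planes is to send a contact point to
infinity, so that two of its balls become half-spaces~\cite{SH2}. In a bichromatic
packing these have opposite colours, and the rolling states of Ref.~\cite{BHR} then
move both planes together. To shear them, we look instead for two planes which are
touched by balls of only one and the same colour.

Let $\ell$ be even, let $v=\bar dd\bar d\cdots$ have length $N$, and let $R$ be the
room of $vT$. Since $v\neq v_*$, the edges $b$, $\bar b$ and $c$ at $v$ are mirror
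edges. Send the point where the facets $\bar b$ and $c$ of $vT$ touch to infinity.
Their spheres become parallel planes $z=0$ and $z=1$, which are mirror planes of
$\cP$. No ball crosses them, so the balls between them fill the slab. The ball
$\beta(v,a)$ touches both planes, as do its images under the reflections in the
four secondary facets through infinity.

Suppose that a ball in the slab touches one of the planes at $p$. Its label $x$ is
$a$, $\bar a$ or $b$, and by (A) it is adjacent to the label of the plane. The room
$R$ is one of the layers at $p$. If $x=b$, the plane has label $c$, and the
addresses of the layers form the infinite path through $v$ with alternating labels
$b,c$. This path lies in $S$, because $vbv^{-1}$ and $vcv^{-1}$ belong to $H$. So
all layers at $p$ are rooms of $C$ and no ball of $\cP$ has $p$ on its surface, a
contradiction. Hence $x$ is $a$ or $\bar a$. The $x$-ball of $R$ at $p$ belongs to
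$\cP$ and touches the plane from the same side, so it is the given ball. Thus {\em
all balls in the slab that touch a plane are balls of $R$ labelled $a$ or
$\bar a$.} By Eq.~(\ref{colour}) they have the same colour, which we may take to be
$+1$.

The balls in the slab are connected without the help of the planes. The chain found
in Sec.~\ref{loops} joins $\beta(v,a)$ to $\beta(v,\bar a)$ by base balls of $K$.
Apart from its ends, it lies in a container of $R$ with letter $d$. The group
$vW_0v^{-1}\subset\Gamma$ preserves $R$ and all labels, so the images of this chain
also lie in the slab. They join the $a$-ball and the $\bar a$-ball of each tile of
$R$. Neighbouring tiles of $R$ share one of these two balls, so all balls of $R$
labelled $a$ or $\bar a$ are connected within the slab. Any other ball in the slab
is joined to them by a chain in $\cP$, and this chain must meet one of them before
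it can leave the slab.

We now apply the rolling states of Mahmoodi Baram, Herrmann and Rivier~\cite{BHR}.
Choose a vector $\mathbf u_0$ and a number $\kappa$, and put
$\mathbf u(\mathbf p)=\mathbf u_0+\kappa\mathbf p$. Let the ball with centre
$\mathbf p_j$, radius $r_j$ and colour $\varepsilon_j$ rotate about its fixed
centre with angular velocity
\begin{equation}
\boldsymbol\omega_j=\varepsilon_j\,\mathbf u(\mathbf p_j)/r_j .
\end{equation}
At the surface point $\mathbf p=\mathbf p_j+r_j\mathbf n$ its velocity is
\[
\boldsymbol\omega_j\times r_j\mathbf n
=\varepsilon_j\,\mathbf u(\mathbf p_j)\times\mathbf n
=\varepsilon_j\,\mathbf u(\mathbf p)\times\mathbf n .
\]
For two touching balls both $\varepsilon_j$ and $\mathbf n$ are opposite, so there
is no slip between them. At the planes we have $\varepsilon_j=1$ and
$\mathbf n=\pm\mathbf e_z$. There is therefore no slip if the upper and lower
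planes move with the velocity fields
\begin{equation}
\mathbf V_\pm(\mathbf p)=\pm\left(\mathbf u_0\times\mathbf e_z
+\kappa\,\mathbf p\times\mathbf e_z\right).
\end{equation}
Each is a rigid motion of a plane within itself. Their difference is an arbitrary
horizontal translation combined with an arbitrary rotation about the vertical axis.
Since the centres are at rest, the motion can continue indefinitely. This proves
part 3 of the theorem.

\section{FRACTAL DIMENSIONS}\label{dims}

In Ref.~\cite{BH} packings were told apart by numerical estimates of their fractal
dimensions. Here we distinguish the dimensions and the contact networks separately
and exactly.

We use two known results. For a non-elementary geometrically finite group, the
Hausdorff dimension of the limit set equals the critical exponent $\delta$ of the
Poincar\'e series, and the series diverges at $\delta$~\cite{Sullivan,Nicholls}.
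Moreover, if a subgroup $\Gamma'$ of a non-elementary discrete group $\Gamma$ has a
smaller limit set than $\Gamma$, and its Poincar\'e series diverges at
$\delta(\Gamma')$, then $\delta(\Gamma')<\delta(\Gamma)$~\cite{DOP}. Torsion plays
no role, since one can pass to torsion-free subgroups of finite index.

Fix $\ell$, $m$ and $J$, and let $\Gamma^{(i)}$ be the group of Sec.~\ref{loops}
for the parameter $i$. Passing from $i$ to $i+1$ only turns the missing edge $b$ at
the terminal $q_{i+2}c$ into a mirror edge. So $\Gamma^{(i+1)}$ is generated by
$\Gamma^{(i)}$ and the inversion in the surface of one seed. This inversion maps
part of the limit set of $\Gamma^{(i)}$ into the interior of the seed, so the limit
set becomes strictly larger. The fractal dimensions therefore satisfy
\begin{equation}\label{mono}
\delta(\Gamma^{(0)})<\delta(\Gamma^{(1)})<\dots<\delta(\Gamma^{(J)})<3 .
\end{equation}

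To compare contact networks, consider for each contact that lies on a loop the
length of the shortest loop through it. Let $\lambda(\cP)$ be the largest of these
lengths. It depends only on the isomorphism type of the network. It is finite,
because contacts occur at ideal vertices of tiles of $C$ and hence form finitely
many $\Gamma$-orbits.

The middle contact of the chain (\ref{chain}) lies on a loop. To see this, reflect
$K$ across a mirror edge at a word of length $N$. The base balls labelled $a$ of
the two copies of $Z$ are connected across this edge, and so are those labelled
$\bar a$. The mirror image of the chain then closes a loop. Since the contact has
depth $m$, (C) gives
\begin{equation}\label{lambda}
\lambda(\cP)\ge m+2 .
\end{equation}

Suppose now that finitely many of our packings of loop size $\ell$ have been
selected. Choose an even $m\ge k$ larger than all their values of $\lambda$, and
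let $J$ be their number. By Eq.~(\ref{mono}), one of the $J+1$ resulting packings
has a new fractal dimension. By Eq.~(\ref{lambda}) it also has a new contact
network, so no homeomorphism of space carries it to an earlier one. Repeating this
step proves part 2 and completes the proof of the theorem.

\section{CONCLUSION}

Every loop size occurs for connected space-filling packings generated by inversions
in three dimensions, and it occurs with infinitely many topologies and fractal
dimensions. This extends the planar result of Oron and Herrmann to spheres. For
every even loop size we also obtained bearings that decouple the sliding and
twisting of two parallel planes. That statement is kinematic, and stability under
load is not addressed here. We have not computed the fractal dimensions
numerically. Property (B) depends on the geometry of the 24-cell, and we do not
know whether every loop size occurs in four or more dimensions.

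\end{document}
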